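\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\osc}{\operatorname{osc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Solitary interfacial waves]{No solitary waves exist between deep water and air}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Steady gravity waves at the interface of two infinitely deep, two-dimensional, irrotational flows are considered. It is shown that every non-flat wave has positive wave resistance when the dynamic pressures of the two streams differ by a factor of at least $750$, as for still air over water. Hence there are no solitary waves. Nothing is assumed about the amplitude, the sign or the rate of decay, and the interface may overhang or have corners. For an arbitrary ratio, a square integrable solitary wave must slow one of the streams below $1/\sqrt3$ of its far field speed.
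\end{abstract}

\section{Introduction}\label{S:intro}

This note concerns steady waves at the interface between two infinitely deep, two-dimensional and irrotational flows of incompressible inviscid fluids, under gravity and without surface tension. The lower fluid has density $\rho_1$ and the upper one has density $\rho_2\in(0,\rho_1)$. Far from the interface they stream with velocities $U_1,U_2\neq0$ relative to the wave. In suitable units, the pressure is continuous across the interface $\Gamma$ if
\begin{equation}\label{E:bernoulli}
(q_1^2-1)-\kappa(q_2^2-1)+2y=0\quad\text{on }\Gamma,\qquad\text{where}\quad \kappa=\frac{\rho_2U_2^2}{\rho_1U_1^2}.
\end{equation}
Here $q_j$ is the speed of the $j$-th fluid divided by $|U_j|$, and $y$ is the height above the undisturbed level. We ask whether there is a solitary wave, that is, a non-flat $\Gamma$ along which $y\to0$ at infinity.

\medskip

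If the upper fluid is neglected, the answer is no. Hur \cite{Hur} proved it, by a Pohozaev identity in conformal variables, for profiles which decay faster than $1/|x|$. Ifrim and Tataru \cite{IT} replaced the decay by a low regularity Besov condition. Lokharu and Nilsson \cite{LN} have recently ruled out fully localized waves on a single fluid in three dimensions, where Craig \cite{Cra} had excluded waves of one sign.

The question for two fluids is older than \cite{Hur}. Sun \cite{Sun} showed in 1997 that a solitary wave which decays faster than $1/|x|$ must change sign, and Chen, Walsh and Wheeler \cite{CWW1} determined its asymptotic form under a similar hypothesis. To our knowledge, waves which change sign have not been excluded for any $\kappa>0$. We exclude them for a range of $\kappa$ that contains air over water.

\subsection*{Notation}
A \emph{steady wave} is a solution of the problem in Section~\ref{SS:free-boundary}. Its interface is a locally rectifiable simple curve of bounded height, and its velocity is bounded. It need not be a graph, and it may have corners and stagnation points. It is \emph{flat} if $y\equiv0$ on $\Gamma$. Its \emph{wave resistance} $D$ is the amount by which its flow force falls short of that of the flat state. When $\Gamma$ is the graph of a function $f$,
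\[
2D=f(x)^2+\int_{-\infty}^{f(x)}\big(v_1^2-(u_1-1)^2\big)\,dy+\kappa\int_{f(x)}^{\infty}\big(v_2^2-(u_2-1)^2\big)\,dy
\]
for every $x$, where $U_j(u_j,v_j)$ is the velocity. The general definition is \eqref{E:main}.

\begin{theorem}\label{T:main}
If $\kappa\leq 1/750$ or $\kappa\geq750$, then every non-flat steady wave has $D>0$. In particular, a steady wave for which $y\to0$ at one end of $\Gamma$ is flat.
\end{theorem}

The density ratio of air to water is about $1/820$. Theorem~\ref{T:main} therefore applies to waves under still air, and under a uniform wind which blows with the wave at up to twice its speed. The inequality $D>0$ is an interfacial analogue of one of the flow force inequalities of Benjamin and Lighthill \cite{BL}. It covers periodic and irregular waves as well.

For the other values of $\kappa$ we have a partial result.

\begin{theorem}\label{T:all}
Let $\kappa>0$ be arbitrary. If a non-flat steady wave satisfies
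\begin{equation}\label{E:L2}
\int_\Gamma\Big(y^2+\sum_{j=1,2}\big((u_j-1)^2+v_j^2\big)\Big)\,ds<\infty,
\end{equation}
then $u_j^2+v_j^2<1/3$ at some point of one of the two fluids.
\end{theorem}

Theorem~\ref{T:main} does not follow by perturbing the one-fluid theory. The proofs in \cite{Hur} and \cite{IT} use one conformal map, which flattens the whole flow. Here there are two such maps, and they parametrize $\Gamma$ in different ways. Moreover $\kappa q_2^2$ need not be small when $\kappa$ is. Indeed interfacial waves are known numerically to overhang and to form stagnant pockets \cite{MS,GP}, which waves on one irrotational fluid cannot do. The main task is thus to control an interface of arbitrary size and shape.

We do so with the flow force flux function, which Kozlov, Lokharu and Wheeler \cite{KLW} introduced to rule out subcritical solitary waves on one fluid of finite depth. In their setting this function is positive, and its asymptotics give a contradiction. In ours it is only bounded from below, by an amount that depends on the upper fluid. We bound that amount with Koebe's distortion theorem and the inequality $q_1q_2\leq1$. The latter comes from the monotonicity formula of Alt, Caffarelli and Friedman \cite{ACF}, which has been used before to bound the velocity of internal waves; see \cite{CWW2}. We then observe that the gradient of the flux function is quadratic in the disturbance, while the function itself dominates the square of the disturbance. This gives a differential inequality that can be integrated from infinite depth, and it confines any wave with $D\leq0$ to an explicit narrow strip. In that strip a Pohozaev identity has a sign.

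\medskip

We have not been able to decide whether large solitary waves exist for $1/750<\kappa<750$. The constant $750$ is not optimal, but we do not expect $D>0$ to hold for all $\kappa$. For two highest Stokes waves, one of them inverted, with stagnant fluid in between (compare \cite{GP}), a formal computation gives $D<0$ when $\kappa$ is near $1$. This remark is heuristic and is not used below.

\section{Formulation}\label{S:formulation}

We state the problem and integrate \eqref{E:bernoulli} to one equation between two harmonic functions.

\subsection{The free boundary problem}\label{SS:free-boundary}
Let $\Gamma=\{z(s)=x(s)+iy(s):s\in\R\}$ be a locally rectifiable simple curve, parametrized by arc length, and write $dz=e^{i\theta}ds$. Assume that
\[
\text{$y(s)$ is bounded, and $x(s)\to\pm\infty$ as $s\to\pm\infty$.}
\]
Let $\Omega_1$ and $\Omega_2$ be the regions below and above $\Gamma$. A \emph{steady wave} consists of such a curve and of stream functions $\psi_1,\psi_2$ such that
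\begin{subequations}\label{E:stream}
\begin{align}
&\text{$\psi_j$ is harmonic in $\Omega_j$, continuous on $\overline{\Omega_j}$, and zero on $\Gamma$;}\\
&\text{$\nabla\psi_j$ is bounded, and $\nabla\psi_j\to(0,U_j)$ as $|y|\to\infty$;}\\
&\rho_1(|\nabla\psi_1|^2-U_1^2)-\rho_2(|\nabla\psi_2|^2-U_2^2)+2g(\rho_1-\rho_2)y=0\quad\text{on $\Gamma$.}\label{E:pressure}
\end{align}
\end{subequations}
Here $g>0$, and \eqref{E:pressure} is required almost everywhere, for the non-tangential limits.

We take $\rho_1U_1^2/(g(\rho_1-\rho_2))$ as the unit of length and set
\[
w_j=u_j-iv_j=(\partial_y\psi_j+i\partial_x\psi_j)/U_j,\qquad q_j=|w_j|\ \text{ on }\Gamma.
\]
Then \eqref{E:pressure} becomes \eqref{E:bernoulli}. The reflection $y\mapsto-y$, followed by a dilation, exchanges the two fluids and replaces $\kappa$ by $1/\kappa$. It preserves the sign of $D$. Hence it suffices to prove Theorem~\ref{T:main} for $\kappa\leq1/750$.

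\subsection{Conformal maps of the half planes}\label{SS:preliminaries}
Let $\sigma_1=-1$ and $\sigma_2=1$, and let
\[
\P_j=\{\zeta=\alpha+i\sigma_jt:\alpha\in\R,\ t>0\}.
\]
Let $Z_j:\P_j\to\Omega_j$ be a conformal bijection which fixes $\infty$. It extends to a homeomorphism of the closures. We use it to identify functions on $\Omega_j$ with functions of $(\alpha,t)$. For $f$ bounded on $\Gamma$, let $P_j[f](\alpha,t)$ be the Poisson integral of $f\circ Z_j|_\R$.

The harmonic function $\sigma_j\Im Z_j$ is bounded from below and unbounded from above, and it has bounded continuous boundary values. By the Herglotz representation, after a dilation of $\zeta$,
\[
\eta_j:=\Im(Z_j-\zeta)=P_j[y].
\]
Throughout, $h>0$ denotes an upper bound for $\osc_\Gamma y=\sup_\Gamma y-\inf_\Gamma y$, and $k=h/\pi$. Then
\begin{equation}\label{E:grad}
|Z_j'-1|=|\nabla\eta_j|\leq\frac kt\qquad\text{and}\qquad|Z_j'-1|^2\leq\frac{P_j[y^2]}{2t^2}.
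\end{equation}
Indeed, map $\P_j$ onto the unit disc so that the point $(\alpha,t)$ goes to the origin. Then $t|\nabla\eta_j|$ is the modulus of the first Fourier coefficient of $y$ on the circle, and both bounds follow.

The function $\psi_j\circ Z_j$ vanishes on $\R$ and is $O(1+t)$. By reflection and Liouville's theorem it is a multiple of $\Im\zeta$. Since $Z_j'\to1$ as $t\to\infty$, it follows that
\[
w_j=1/Z_j'.
\]
Write $\alpha_j(s)=Z_j^{-1}(z(s))$. By the theorem of F.~and M.~Riesz and Privalov \cite[Theorem~6.8]{Pom}, applied on half discs, $\alpha_j$ and its inverse are locally absolutely continuous, and
\[
d\alpha_j=q_j\,ds,\qquad w_j=q_je^{-i\theta},\qquad q_j>0\qquad\text{almost everywhere on }\Gamma.
\]
Since $w_j$ is bounded, $|w_j|\leq\|q_j\|_{L^\infty}$ in $\Omega_j$. Pointwise statements about $q_j$ are meant almost everywhere.

Koebe's inequality \cite[Proposition~1.2]{Pom}, transferred to the half plane, gives $\big|1+t\partial_t\log|Z_j'|\big|\leq2$. In particular
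\begin{equation}\label{E:koebe}
t\mapsto t\,|w_j(\alpha,t)|\quad\text{is nondecreasing.}
\end{equation}

We also need the monotonicity formula of \cite{ACF}. If $f_1,f_2\geq0$ are Lipschitz subharmonic functions in the plane, with $f_1f_2\equiv0$ and $f_1(z_0)=f_2(z_0)=0$, then
\begin{equation}\label{E:ACF}
r\mapsto\frac1{r^4}\iint_{|z-z_0|<r}|\nabla f_1|^2\ \iint_{|z-z_0|<r}|\nabla f_2|^2\quad\text{is nondecreasing.}
\end{equation}

\begin{lemma}\label{L:product}
Every steady wave satisfies $q_1q_2\leq1$.
\end{lemma}

\begin{proof}
Let $f_j=|\Im Z_j^{-1}|$ in $\Omega_j$ and $f_j=0$ elsewhere, and let $z_0\in\Gamma$. Then $|\nabla f_j|=|w_j|$ in $\Omega_j$ is bounded, and it tends to $1$ uniformly as $|y|\to\infty$. So the quantity in \eqref{E:ACF} tends to $(\pi/2)^2$ as $r\to\infty$.

The $j$-th integral in \eqref{E:ACF} is the area of the preimage under $Z_j$ of the disc. For almost every $z_0$, $Z_j'$ has a non-tangential limit of modulus $1/q_j$ at $Z_j^{-1}(z_0)$. Given $\delta>0$, the preimage then contains a sector of radius $(1-\delta)q_jr$ and opening $\pi-\delta$ for all small $r$. Hence the limit in \eqref{E:ACF} as $r\to0$ is at least $(\pi/2)^2q_1^2q_2^2$.
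\end{proof}

\subsection{Reduction to a single equation}\label{SS:equation}
By \eqref{E:grad}, the holomorphic function
\begin{equation}\label{E:G'}
G_j':=\frac{(Z_j'-1)^2}{Z_j'}=(w_j-1)+(Z_j'-1)
\end{equation}
is at most $k^2/(t(t-k))$ in modulus for $t>k$. It therefore has a unique primitive $G_j$ in $\P_j$ which tends to zero as $t\to\infty$, and
\begin{equation}\label{E:Gdecay}
|G_j|\leq k\log\frac t{t-k}\qquad(t>k).
\end{equation}
In the physical plane, $dG_j=(w_j-1)^2dz$. We define the harmonic functions
\[
R_j=\Re G_j,\qquad J_j=-\sigma_j\Im G_j,\qquad T_j=J_j+\sigma_j\eta_j.
\]
The function $J_1$ is the infinite depth version of the flow force flux function of \cite{KLW}. Note that
\begin{equation}\label{E:vertical}
\partial_tJ_j=-\Re G_j',\qquad\partial_tT_j=1-\Re w_j.
\end{equation}

The function $G_j-(Z_j-\zeta)$ has the bounded derivative $w_j-1$, so it is Lipschitz on $\overline{\P_j}$. Consequently $G_j$ is continuous up to the boundary, and $T_j$ and $J_j$ are bounded. Along $\Gamma$ we have $dG_j=(q_j^2e^{-i\theta}-2q_j+e^{i\theta})\,ds$, whence
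\begin{equation}\label{E:along}
\dot R_j:=\frac{dR_j}{ds}=(1+q_j^2)\cos\theta-2q_j,\qquad dJ_j=\sigma_j(q_j^2-1)\,dy,\qquad dT_j=\sigma_jq_j^2\,dy.
\end{equation}
Also $|\dot R_j|\leq|w_j-1|^2$.

\begin{proposition}\label{P:equation}
For every steady wave there is a constant $D$, the wave resistance, such that
\begin{equation}\label{E:main}
J_1+\kappa J_2=y^2-2D\qquad\text{on }\Gamma.
\end{equation}
If $y\to0$ at one end of $\Gamma$, then $D=0$.
\end{proposition}

\begin{proof}
By \eqref{E:along} and \eqref{E:bernoulli}, $d(J_1+\kappa J_2)=2y\,dy$ along $\Gamma$. This gives \eqref{E:main}.

Suppose that $y\to0$ as $s\to\infty$; the other end is treated alike. By the Poisson formula, $\eta_j\to0$ and $w_j\to1$ as $\alpha\to\infty$, for each $t>0$. By \eqref{E:vertical},
\begin{equation}\label{E:Tformula}
T_j(\alpha,0)=J_j(\alpha,d)+\sigma_j\eta_j(\alpha,d)+\int_0^d(\Re w_j-1)\,dt\qquad(d>0).
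\end{equation}
Let $\alpha\to\infty$, using bounded convergence, and then let $d\to\infty$, using \eqref{E:Gdecay}. We find that $T_j\to0$, and so $J_j\to0$, at this end of $\Gamma$. Thus $D=0$.
\end{proof}

With $y_0=(1-\kappa)/2$, we may write \eqref{E:bernoulli} and \eqref{E:main} as
\begin{equation}\label{E:y0}
q_1^2-\kappa q_2^2=2(y_0-y),\qquad T_1+\kappa T_2=(y-y_0)^2-y_0^2-2D\qquad\text{on }\Gamma.
\end{equation}

\section{Non-existence}\label{S:proof}

We begin with a Pohozaev identity for waves whose lower fluid does not stagnate. For $L>0$ let
\[
\omega_L=\frac{L^2}{L^2+x^2},\qquad N(L)=\int_\Gamma\omega_L\,\big(y^2+|w_1-1|^2+|w_2-1|^2\big)\,ds.
\]

\begin{lemma}\label{L:pohozaev}
Suppose that $q_1\geq c>0$ on $\Gamma$. Let $A,B\in\R$ and
\begin{equation}\label{E:F}
F=y^2\cos\theta-(y+A)\dot R_1+(\kappa y+B)\dot R_2.
\end{equation}
Then
\[
\int_\Gamma\omega_LF\,ds-2\pi LD
\]
remains bounded as $L\to\infty$. It tends to zero if \eqref{E:L2} holds.
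\end{lemma}

\begin{proof}
Constants may depend on the wave and on $A,B$, but not on $L$.

We first show that $G_j$ is bounded. The function $Z_1-\zeta$ has bounded imaginary part, so it is the Poisson integral of its boundary values, by the M.~Riesz theorem. These are Lipschitz because $q_1\geq c$. Hence $Z_1'$ is bounded. Since $\Re Z_1'\geq1/2$ on the line $t=2k$, we obtain
\[
\Re Z_1(\alpha')-\Re Z_1(\alpha)\geq\tfrac12(\alpha'-\alpha)-C\qquad\text{for real }\alpha<\alpha'.
\]
Also $ds\leq d\alpha_1/c$. Thus any arc of $\Gamma$ whose endpoints have abscissae at most $1$ apart has length at most $C$. It follows that $N(L)\leq CL$. It also follows that each point of $\Omega_j$ is joined to the region $t\geq2k$ by a path of bounded length, made of vertical segments in $\Omega_j$ and an arc of $\Gamma$. Since $dG_j=(w_j-1)^2dz$, \eqref{E:Gdecay} shows that $G_j$ is bounded in $\Omega_j$.

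\medskip

Let $L$ be large and $\chi(z)=L^2/(L^2+z^2)$. The map $z\mapsto1/(z+i\sigma_jL)$ takes $\Omega_j$ onto a Jordan domain with rectifiable boundary. Cauchy's formula holds for bounded holomorphic functions in such a domain \cite[Theorem~10.4]{Dur}. Therefore
\begin{equation}\label{E:cauchy}
\int_\Gamma f\chi\,dz=\pi L\,f(i\sigma_jL)\qquad\text{for $f=G_j$ and for $f=(w_j-1)^2$,}
\end{equation}
where $f$ is regarded as a function of $z$. Let $X(z)=L\arctan(z/L)$, so that $X'=\chi$. Because $y$ is bounded on $\Gamma$, we have there
\[
\chi=\omega_L\,(1+O(1/L)),\qquad\Im X=y\,\omega_L\,(1+O(1/L)).
\]
Put
\[
E(L)=\frac{N(L)}L+L\sum_{j=1,2}\big(|G_j(i\sigma_jL)|+|w_j(i\sigma_jL)-1|^2\big).
\]
The real part of \eqref{E:cauchy} for $f=(w_j-1)^2$ gives
\begin{equation}\label{E:rellich}
\int_\Gamma\omega_L\dot R_j\,ds=O(E(L)).
\end{equation}
For $f=G_j$ we take the imaginary part and integrate by parts:
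\[
\Im\int_\Gamma G_j\,dX=\int_\Gamma\Im G_j\,d(\Re X)-\int_\Gamma\Im X\,dR_j.
\]
There are no boundary terms, since $R_j$ is bounded and $\Im X\to0$. Now $\Im(G_1-\kappa G_2)=y^2-2D$ on $\Gamma$ by \eqref{E:main}, and $\int_\Gamma d(\Re X)=\pi L$. Hence
\[
\int_\Gamma\omega_L\big(y^2\cos\theta-y\dot R_1+\kappa y\dot R_2\big)\,ds-2\pi LD=O(E(L)).
\]
Together with \eqref{E:rellich}, this shows that the quantity in the lemma is $O(E(L))$.

At the point $z=i\sigma_jL$ we have $t=L+O(1)$. So $E(L)$ is bounded, by \eqref{E:grad} and \eqref{E:Gdecay}. If \eqref{E:L2} holds, then $N(L)$ is bounded and $y\in L^2(d\alpha_j)$, whence $P_j[y^2]\leq C/t$. Then \eqref{E:grad} and \eqref{E:G'} give $|w_j-1|^2\leq Ct^{-3}$ and $|G_j|\leq Ct^{-2}$ for large $t$. Thus $E(L)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:all}]
Suppose that \eqref{E:L2} holds and that $|w_j|^2\geq1/3$ in $\Omega_j$ for $j=1,2$. The inequality is then strict, by the minimum modulus principle. Since $y$ is Lipschitz and square integrable in $s$, it tends to zero, and $D=0$. Lemma~\ref{L:pohozaev} with $A=B=0$ gives
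\[
\int_\Gamma y^2\,dx=\int_\Gamma y\,(dR_1-\kappa\,dR_2).
\]
By \eqref{E:along}, $dR_j=(q_j^2-1)\,dx+2(dx-d\alpha_j)$. Using \eqref{E:bernoulli}, we also get
\[
3\int_\Gamma y^2\,dx=2\int_\Gamma y\,\big((dx-d\alpha_1)-\kappa(dx-d\alpha_2)\big).
\]

As a function of $\alpha_j$, $y$ belongs to $H^1(\R)$. So $Z_j'-1$ and $G_j'=(1-w_j)(Z_j'-1)$ belong to the Hardy space $\mathbf H^2(\P_j)$ and to $L^2(\P_j)$. If $f$ is either of them, Plancherel's theorem gives
\[
-\sigma_j\int_\R y\,\Re f\,d\alpha=2\iint_{\P_j}\partial_\alpha\eta_j\,\Im f\,d\alpha\,dt.
\]
On the boundary, $\Re(Z_j'-1)\,d\alpha=dx-d\alpha_j$ and $\Re G_j'\,d\alpha=dR_j$. In $\P_j$, $\Im Z_j'=\partial_\alpha\eta_j$ and $\Im G_j'=(1-|w_j|^2)\partial_\alpha\eta_j$. Eliminating $\int_\Gamma y^2dx$ from the two identities above, we arrive at
\[
\iint_{\P_1}(3|w_1|^2-1)(\partial_\alpha\eta_1)^2\,d\alpha\,dt+\kappa\iint_{\P_2}(3|w_2|^2-1)(\partial_\alpha\eta_2)^2\,d\alpha\,dt=0.
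\]
Therefore $\partial_\alpha\eta_j\equiv0$, and the wave is flat.
\end{proof}

From now on $\kappa\leq1/750$, so that $0.499<y_0<1/2$. By Lemma~\ref{L:product} and \eqref{E:y0},
\begin{subequations}\label{E:speeds}
\begin{align}
&0.998-2y\leq q_1^2\leq\max(1,1-2y);\label{E:q1}\\
&q_1\leq\kappa^{1/4}\leq0.192\quad\text{where }y\geq y_0;\label{E:q1top}\\
&\kappa q_2^2\leq2\max(y-y_0,0)+\sqrt\kappa.\label{E:q2}
\end{align}
\end{subequations}
Indeed, the lower bound in \eqref{E:q1} is immediate. If $q_1>1$ then $q_2<1$, and \eqref{E:bernoulli} gives the upper bound. If $y\geq y_0$ then $q_1^2\leq\kappa q_2^2\leq\kappa/q_1^2$. Lastly, either $\kappa q_2^2\leq\sqrt\kappa$, or else $q_1^2\leq q_2^{-2}<\sqrt\kappa$ and \eqref{E:q2} follows from \eqref{E:y0}.

\begin{lemma}\label{L:non-existence}
If $\kappa\leq1/750$, $D\leq0$ and $-0.24\leq y\leq0.27$ on $\Gamma$, then the wave is flat.
\end{lemma}

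\begin{proof}
By \eqref{E:q1} and Lemma~\ref{L:product}, $2/3\leq q_1\leq1.22$ and $q_2\leq3/2$. Write \eqref{E:bernoulli} as
\[
y=y_*+e,\qquad y_*=\tfrac12(1-q_1^2),\qquad e=\tfrac\kappa2(q_2^2-1).
\]
Then $|e|\leq0.001$ and $|e|\leq|q_2-1|/600$.

Take $A=1/3$ and $B=1/100$ in \eqref{E:F}. By \eqref{E:along}, $F$ is affine in $\cos\theta$. Specifically $F=\frac12(1+\cos\theta)F_++\frac12(1-\cos\theta)F_-$, where
\begin{align*}
F_+&=y^2-(y+\tfrac13)(q_1-1)^2+(\kappa y+\tfrac1{100})(q_2-1)^2,\\
F_-&=-y^2+(y+\tfrac13)(q_1+1)^2-(\kappa y+\tfrac1{100})(q_2+1)^2.
\end{align*}
Since $y^2\geq0.99y_*^2-99e^2$,
\begin{align*}
F_+&\geq\Big(\frac{3q_1^2+2q_1-1}4-\frac13-\frac{(q_1+1)^2}{400}-0.001\Big)(q_1-1)^2+0.009(q_2-1)^2\\
&\geq0.06(q_1-1)^2+0.009(q_2-1)^2.
\end{align*}
In $F_-$, replacing $y$ by $y_*$ in the first two terms costs at most $0.006$, and the last term is at least $-0.065$. Hence
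\[
F_-\geq(q_1+1)^2\Big(\frac13-\frac{3q_1^2-2q_1-1}4\Big)-0.071\geq\frac{25}9\cdot0.077-0.071>0.14.
\]
Since $|w_j-1|^2=(q_j-1)^2+2q_j(1-\cos\theta)$, we conclude that
\[
F\geq c\,\big(y^2+|w_1-1|^2+|w_2-1|^2\big)\qquad\text{for some }c>0.
\]

Because $D\leq0$, Lemma~\ref{L:pohozaev} shows that $N(L)$ is bounded. By monotone convergence, \eqref{E:L2} holds. The second assertion of Lemma~\ref{L:pohozaev} then shows that $N(L)\to0$. So the integral in \eqref{E:L2} vanishes.
\end{proof}

It remains to show that every wave with $D\leq0$ lies in the strip of Lemma~\ref{L:non-existence}. The first step bounds the flux functions by the height of $\Gamma$, whatever its shape. The speed enters only through the logarithm
\[
\Lambda(Q)=2+\frac4\pi\log\frac Q2\qquad(Q\geq2).
\]

\begin{lemma}\label{L:flux}
If $\osc_\Gamma y\leq h$ and $q_j\leq Q$, where $Q\geq2$, then
\[
\sup_\Gamma J_j\leq h\Lambda(Q)\qquad\text{and}\qquad\osc_\Gamma T_j\leq2h\Lambda(Q).
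\]
\end{lemma}

\begin{proof}
By \eqref{E:grad}, $|w_j(\alpha,2k)|\leq2$. So \eqref{E:koebe} gives $|w_j|\leq\min(Q,4k/t)$ for $t\leq2k$, and
\[
\int_0^{2k}|w_j|\,dt\leq4k\Big(1+\log\frac Q2\Big).
\]
Moreover $|J_j(\alpha,2k)|\leq k\log2$ by \eqref{E:Gdecay}. Hence \eqref{E:Tformula} with $d=2k$ yields
\[
\big|T_j(\alpha,0)-\sigma_j\eta_j(\alpha,2k)+2k\big|\leq k\Big(4+\log2+4\log\frac Q2\Big).
\]
The values of $\eta_j$ and $y$ lie in one interval of length $h$, and $J_j=T_j-\sigma_jy$ on $\Gamma$. The two assertions follow, since $2+\log2<\pi$ and $2(4+\log2)<3\pi$.
\end{proof}

The next lemma is the key step. It turns a one-sided bound on the flux of the upper fluid into a mean square bound on the interface.

\begin{lemma}\label{L:mean}
Suppose that $D\leq0$ and that $\kappa J_2\leq\epsilon$ on $\Gamma$, where $\epsilon>0$. If $0<p<d$ and
\[
\epsilon<\epsilon_*(p,d):=2p^2\Big(1-\frac pd\Big)^{1/(2p)},
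\]
then $P_1[y^2](\alpha,d)\leq2p^2$ for every $\alpha\in\R$.
\end{lemma}

\begin{proof}
The function $V=J_1+\epsilon$ is bounded and harmonic in $\P_1$. By \eqref{E:main}, $V\geq y^2$ on the boundary. Thus $V\geq P_1[y^2]$, and \eqref{E:grad} gives
\begin{equation}\label{E:self}
|Z_1'-1|^2\leq\frac V{2t^2}.
\end{equation}
Fix $\alpha$. As $t\to\infty$, $V\to\epsilon<2p^2$. Suppose that $V(\alpha,t_0)=2p^2$ for some $t_0\geq d$, and take the largest such $t_0$. For $t\geq t_0$ we have $|Z_1'|\geq1-p/t$ by \eqref{E:self}. Then \eqref{E:G'}, \eqref{E:vertical} and \eqref{E:self} give
\[
|\partial_tV|\leq\frac{|Z_1'-1|^2}{|Z_1'|}\leq\frac V{2t(t-p)}.
\]
Integrating from $t=\infty$, we obtain $V(\alpha,t_0)\leq\epsilon(1-p/d)^{-1/(2p)}<2p^2$, a contradiction. Hence $P_1[y^2](\alpha,d)\leq V(\alpha,d)<2p^2$.
\end{proof}

Bernoulli's law converts the mean square bound into pointwise bounds. Let
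\[
\Theta(r)=\frac{2dr^3}{3\pi(d^2+r^2/10)}\qquad(r>0).
\]

\begin{lemma}\label{L:pointwise}
Suppose that $\kappa\leq1/750$ and that $P_1[y^2](\alpha,d)\leq M$ for every $\alpha$. Then the following hold on $\Gamma$.
\begin{itemize}
\item[(a)] If $0.998\,\Theta(r)>M$, then $y>-r$.
\item[(b)] If $r<0.499$ and $\sqrt{0.998-2r}\;\Theta(r)>M$, then $y<r$.
\item[(c)] If $d=2/3$ and $M\leq0.0157$, then $y<0.455$.
\item[(d)] If $M<0.249$ and $\kappa\osc_\Gamma T_2\leq2\epsilon$, then
\[
y\leq\frac12+\Big(2\epsilon+0.192\,d\tan\frac{\pi M}{0.498}\Big)^{1/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We regard $y$ as a function of $\alpha=\alpha_1$. Then $|dy/d\alpha|\leq1/q_1$.

(a) and (b). Suppose that the conclusion fails at $\alpha_0$. Let $c=0.998$ in case (a) and $c=\sqrt{0.998-2r}$ in case (b). By \eqref{E:q1}, $q_1\geq c$ where $y\leq0$ in the first case, and where $y\leq r$ in the second. In both cases $|y(\alpha)|\geq r-|\alpha-\alpha_0|/c$. As $c\leq1$, Jensen's inequality gives
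\[
P_1[y^2](\alpha_0,d)\geq\frac{2c}\pi\int_0^r\frac{(r-\xi)^2\,d}{d^2+\xi^2}\,d\xi\geq c\,\Theta(r)>M,
\]
a contradiction.

(c) Let $r=0.499\cdot0.91<0.455$, and suppose that $y(\alpha_0)\geq r$. Put
\[
a(\xi)=\int_\xi^r\sqrt{0.998-2\xi'}\,d\xi'\qquad(\xi\leq r).
\]
By \eqref{E:q1}, $a(\min(y(\alpha),r))\leq|\alpha-\alpha_0|$. Jensen's inequality now gives
\[
P_1[y^2](\alpha_0,d)\geq\frac2\pi\int_0^r\frac{\xi^2\sqrt{0.998-2\xi}\;d}{d^2+a(\xi)^2}\,d\xi\geq\frac2\pi\,\frac{m_0\,d}{d^2+m_2/m_0},
\]
where $m_n=\int_0^ra(\xi)^n\xi^2\sqrt{0.998-2\xi}\,d\xi$. Substitute $\xi=0.499\tau$ and use $a\leq(1-\tau)^{3/2}/3$. With $\gamma=0.499^3\sqrt{0.998}$,
\[
m_0=\gamma\int_0^{0.91}\tau^2(1-\tau)^{1/2}d\tau>0.0169,\qquad m_2\leq\frac\gamma9\int_0^1\tau^2(1-\tau)^{7/2}d\tau<0.000172.
\]
So $m_2/m_0<0.0102$ and $P_1[y^2](\alpha_0,2/3)>0.0157$, a contradiction.

(d) Suppose that $y>y_0$ on an interval of length $\ell$. At its midpoint,
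\[
M\geq P_1[y^2]\geq0.249\cdot\frac2\pi\arctan\frac\ell{2d}.
\]
Hence each point where $y>y_0$ lies within $d\tan(\pi M/0.498)$ of a point where $y=y_0$, and $y\geq y_0$ between the two. On that interval $|dT_1|=q_1^2|dy|\leq q_1\,d\alpha\leq0.192\,d\alpha$, by \eqref{E:along} and \eqref{E:q1top}. Comparing the second equation of \eqref{E:y0} at the two points, we obtain the bound.
\end{proof}

\begin{lemma}\label{L:strip}
If $\kappa\leq1/750$ and $D\leq0$, then $-0.24\leq y\leq0.27$ on $\Gamma$.
\end{lemma}

\begin{proof}
We first show that $m=\sup_\Gamma|y|<5.5$. Suppose not. By \eqref{E:speeds}, $q_1\leq Q_1:=\sqrt{1+2m}$ and $q_2\leq Q_1/\sqrt\kappa$. By \eqref{E:main} and Lemma~\ref{L:flux} with $h=2m$,
\[
m^2\leq2m\big(\Lambda(Q_1)+\kappa\Lambda(Q_1/\sqrt\kappa)\big),\qquad\text{whence}\qquad m\leq2.003\,\Lambda(\sqrt{1+2m})+0.012.
\]
The last right side is less than $5.42$ at $m=5.5$, and its derivative is less than $1$ for larger $m$. This is a contradiction.

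\medskip

Suppose next that $-h_-\leq y\leq h_+$ on $\Gamma$. Then $q_2\leq Q$, where
\[
Q=\begin{cases}\sqrt{(2h_+-0.96)/\kappa}&\text{if }h_+\geq1/2,\\[2pt]
\max\big(2,(0.998-2h_+)^{-1/2}\big)&\text{if }h_+<0.499.\end{cases}
\]
The first case follows from \eqref{E:q2}, and the second from \eqref{E:q1} and Lemma~\ref{L:product}. In either case $\kappa\Lambda(Q)$ increases with $\kappa$, so it may be evaluated at $\kappa=1/750$. Choose
\[
\epsilon\geq\kappa(h_-+h_+)\Lambda(Q).
\]
By Lemma~\ref{L:flux}, $\kappa J_2\leq\epsilon$ on $\Gamma$ and $\kappa\osc_\Gamma T_2\leq2\epsilon$. If $\epsilon<\epsilon_*(p,d)$, then Lemma~\ref{L:mean} applies. Lemma~\ref{L:pointwise}, with $M=2p^2$, then gives new values of $h_-$ and $h_+$.

We carry out this step seven times, as recorded below. The entries for $Q$ are rounded up and those for $\epsilon_*$ are rounded down. Each row produces the values $h_\pm$ of the next.
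\[
\begin{array}{c|ll|ll|clll}
&h_-&h_+&Q&\epsilon&d&p&\epsilon_*(p,d)&M\\\hline
1&5.5&5.5&86.8&0.1&1&0.305&0.1024&0.18605\\
2&1&1.32&35.5&0.0176&2/3&0.145&0.0180&0.04205\\
3&0.53&0.77&20.9&0.0087&2/3&0.1&0.0088&0.02\\
4&0.41&0.69&17.8&0.0071&2/3&0.09&0.0072&0.0162\\
5&0.38&0.67&16.9&0.0067&2/3&0.088&0.0069&0.015488\\
6&0.38&0.455&3.38&0.003&2/3&0.058&0.00306&0.006728\\
7&0.28&0.35&2&0.0017&2/3&0.044&0.00178&0.003872\\\hline
&0.24&0.27
\end{array}
\]

The new $h_-$ comes from Lemma~\ref{L:pointwise}(a), except in row 5, where $h_-$ is kept. With $r$ equal to the new $h_-$, the quantity $0.998\,\Theta(r)$ in rows 1, 2, 3, 4, 6, 7 exceeds
\[
0.192,\quad0.044,\quad0.021,\quad0.0168,\quad0.0068,\quad0.0043,
\]
respectively, and so it exceeds $M$.

The new $h_+$ comes from part (d) in rows 1 to 4, where the bound is less than $1.312$, $0.765$, $0.684$ and $0.666$. It comes from part (c) in row 5. It comes from part (b) in rows 6 and 7, where $\sqrt{0.998-2r}\,\Theta(r)$ exceeds $0.0072$ for $r=0.35$ and $0.0041$ for $r=0.27$.
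\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Section~\ref{SS:free-boundary} we may assume that $\kappa\leq1/750$. If $D\leq0$, the wave is flat by Lemmas~\ref{L:strip} and~\ref{L:non-existence}. If $y\to0$ at one end of $\Gamma$, then $D=0$ by Proposition~\ref{P:equation}.
\end{proof}

\begin{thebibliography}{CWW20}

\bibitem[ACF84]{ACF} H.~W. Alt, L.~A. Caffarelli and A.~Friedman, \emph{Variational problems with two phases and their free boundaries}, Trans. Amer. Math. Soc. \textbf{282} (1984), 431--461.

\bibitem[BL54]{BL} T.~B. Benjamin and M.~J. Lighthill, \emph{On cnoidal waves and bores}, Proc. Roy. Soc. London Ser. A \textbf{224} (1954), 448--460.

\bibitem[CWW17]{CWW1} R.~M. Chen, S.~Walsh and M.~H. Wheeler, \emph{Existence, nonexistence, and asymptotics of deep water solitary waves with localized vorticity}, arXiv:1706.00147.

\bibitem[CWW20]{CWW2} R.~M. Chen, S.~Walsh and M.~H. Wheeler, \emph{Global bifurcation for monotone fronts of elliptic equations}, arXiv:2005.00651.

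\bibitem[Cra02]{Cra} W.~Craig, \emph{Non-existence of solitary water waves in three dimensions}, Philos. Trans. Roy. Soc. London Ser. A \textbf{360} (2002), 2127--2135.

\bibitem[Dur70]{Dur} P.~L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, 1970.

\bibitem[GP86]{GP} R.~H.~J. Grimshaw and D.~I. Pullin, \emph{Extreme interfacial waves}, Phys. Fluids \textbf{29} (1986), 2802--2807.

\bibitem[Hur12]{Hur} V.~M. Hur, \emph{No solitary waves exist on 2D deep water}, Nonlinearity \textbf{25} (2012), 3301--3312.

\bibitem[IT20]{IT} M.~Ifrim and D.~Tataru, \emph{No solitary waves in 2D gravity and capillary waves in deep water}, Nonlinearity \textbf{33} (2020), 5457--5476.

\bibitem[KLW20]{KLW} V.~Kozlov, E.~Lokharu and M.~H. Wheeler, \emph{Nonexistence of subcritical solitary waves}, arXiv:2001.10447.

\bibitem[LN26]{LN} E.~Lokharu and D.~Nilsson, \emph{Nonexistence of fully localized three-dimensional solitary gravity waves}, arXiv:2612.05401.

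\bibitem[MS83]{MS} D.~I. Meiron and P.~G. Saffman, \emph{Overhanging interfacial gravity waves of large amplitude}, J. Fluid Mech. \textbf{129} (1983), 213--218.

\bibitem[Pom92]{Pom} Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem[Sun97]{Sun} S.~M. Sun, \emph{Some analytical properties of capillary-gravity waves in two-fluid flows of infinite depth}, Proc. Roy. Soc. London Ser. A \textbf{453} (1997), 1153--1175.

\end{thebibliography}

\end{document}
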